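\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sd}{\varSigma}
\newcommand{\Lie}{\pounds}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Killing potentials with geodesic gradients]{A Short Proof of
Derdzinski's Theorem on Killing Potentials with Geodesic Gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the gradient flow and Cartan's formula, we give a short, self-contained
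proof of Derdzinski's classification theorem for Killing potentials with
geodesic gradients on compact K\"ahler surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{in}
A real function $\tau$ on a K\"ahler manifold $(M,g)$ is a \emph{Killing
potential} if $J\nabla\tau$ is a Killing field. It has a \emph{geodesic
gradient} if the nonconstant trajectories of $\nabla\tau$ are geodesics up to
parametrization. Examples come from the K\"ahler--Ricci solitons of Koiso and
Cao and, more generally, from the special K\"ahler--Ricci potentials, which
Derdzinski and Maschler \cite{DM} classified on compact manifolds.

Derdzinski \cite{D} proved that, on a compact K\"ahler surface, every other
nonconstant Killing potential with a geodesic gradient results from a
Calabi-type construction on a $\CP^1$ bundle. His result is
Theorem~\ref{main} below. Derdzinski and Piccione \cite{DP} extended it to
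higher dimensions under an integrability condition. The proofs in
\cite{D,DP} rebuild $M$ from a critical manifold of $\tau$ by means of the
normal exponential mapping.

This paper gives a simpler proof, which starts from a \emph{regular} level of
$\tau$. With $Q=|\nabla\tau|^2$, the geodesic condition says that $d\tau/Q$ is
closed, and so this form is preserved by the complete holomorphic flow of
$\nabla\tau$. That one fact makes the regular set a product
(Lemma~\ref{prod}) and determines the metric on it (Lemma~\ref{metr}). The
base of the bundle is then a quotient of the regular level, and the critical
points serve only to supply the period of the circle action and the boundary
conditions. Thus we need no analysis of one-jets of geodesic vector fields, no
Morse--Bott theory, no study of distance functions or Jacobi fields, and no
comparison with the normal connection; cf.\ \cite[\S\S6--11]{D}. Apart from
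textbook differential geometry, the proof uses only the two classical theorems
stated in Section~\ref{pr}.

Several ingredients have earlier sources. The geodesic condition is the
rank-one case of \emph{rigidity} of a Hamiltonian torus action, introduced by
Apostolov, Calderbank and Gauduchon \cite[\S3]{ACG} and studied on compact
manifolds in \cite[\S2]{ACGT}. Locally, Lemma~\ref{metr} is a case of their
description of rigid actions, and is closely related to the
Duistermaat--Heckman normal form \cite{DH} and the momentum construction
\cite{HS}. Product decompositions by the flow of the \emph{unit} gradient are
standard for such functions; see Wang \cite{Wa} and, in a K\"ahler setting,
\cite{GHPS}. From \cite{D,DM} we retain the use of the Ricci tensor in
Lemma~\ref{point}, the period, evenness and limit arguments in
Lemma~\ref{ends}, and the final extension by metric completion. All of these
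steps are proved here.

\section{Preliminaries}\label{pr}
Manifolds are connected, and smooth means $C^\infty$. We quote two theorems.
\begin{itemize}
\item \emph{Whitney} \cite{Wh}: every smooth even function on $\R$ has the
form $\rho\mapsto A(\rho^2)$ for some smooth $A:\R\to\R$.
\item \emph{Myers and Steenrod} \cite{MS}: a distance-preserving bijection
between Riemannian manifolds is a smooth Riemannian isometry.
\end{itemize}

\begin{remark}\label{codim}
Let $M'$ be the complement, in a Riemannian manifold $M$, of finitely many
compact submanifolds of codimensions at least two. Then $M'$ is dense. By
general position, a smooth curve with endpoints in $M'$ can be moved into
$M'$, keeping its endpoints, with an arbitrarily small change of length. Hence
$M'$ is connected, and its Riemannian distance is the restriction of that of
$M$.
\end{remark}

A Hermitian connection in a line bundle amounts to an invariant $1$-form
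$\alpha$ on the unit circle bundle, equal to $1$ on the vector field
$z\mapsto iz$. Its \emph{curvature form} is the $2$-form $\varOmega$ on the
base whose pullback is $-d\alpha$. This sign agrees with \cite{D}. We omit
pullbacks from the notation.

\section{Killing Potentials}\label{kp}
Let $\tau$ be a nonconstant Killing potential on a compact K\"ahler surface
$(M,g)$ with the K\"ahler form $\omega=g(J\,\cdot\,,\cdot\,)$. Put
\[
v=\nabla\tau,\qquad u=Jv,\qquad Q=g(v,v),\qquad S=\nabla v,
\]
so that $S:w\mapsto\nabla_wv$ is the Hessian operator. Let $\Phi_t$ and
$\Psi_s$ be the flows of $v$ and $u$. On the open set $M'$ where $v\ne0$ we
have the complex line bundles $\cV=\mathrm{Span}(v,u)$ and $\cH=\cV^\perp$.

Since $S$ is self-adjoint and $\nabla u=JS$ is skew-adjoint, $S$ commutes with
$J$. As $\Lie_wJ=[J,\nabla w]$ for any vector field $w$, both flows preserve
$J$. Hence $[v,u]=J[v,v]=0$, and the flows commute. Also, $\Psi_s$ preserves
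$g$, $\tau$ and $Q$. Since $\nabla Q=2\nabla_vv$, the gradient of $\tau$ is
geodesic if and only if
\begin{equation}\label{geo}
dQ\wedge d\tau=0.
\end{equation}

One calls $\tau$ a \emph{special K\"ahler--Ricci potential} if, at each point
of $M'$, the nonzero vectors of $\cH$ are eigenvectors of both $S$ and $\Ric$.
The Ricci tensor will enter only through the familiar formula
\begin{equation}\label{ric}
d\Delta\tau=-2\Ric(v,\,\cdot\,).
\end{equation}
To verify it, differentiate $\Delta\tau=-\tr(J\nabla u)$ along a vector $w$,
and use the Killing identity $\nabla_w(\nabla u)=R(w,u)$ and the K\"ahler
identity $\tr(JR(w,Jv))=2\Ric(w,v)$.

At a critical point $y$ of $\tau$, the isometry $\Psi_s$ fixes $y$ and has the
differential $e^{sJS_y}$. Therefore
\begin{equation}\label{lin}
\Psi_s(\exp_y\xi)=\exp_y(e^{sJS_y}\xi)\qquad\text{for all }\xi\in T_yM.
\end{equation}

\begin{remark}\label{crit}
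Formula \eqref{lin} has two standard consequences, cf.\ \cite{K}.
\begin{enumerate}
\item[(a)] As $\exp_y$ is surjective, $\Psi_s=\mathrm{Id}$ if and only if
$e^{sJS_y}=\mathrm{Id}$. In particular, $S_y\ne0$.
\item[(b)] In normal coordinates at $y$, the critical set is the proper complex
subspace $\Ker S_y$. So it has finitely many components, and each of them is
either a point, at which $S$ is invertible, or a compact complex curve. At a
point of such a curve, $S$ vanishes on the tangent line and is a nonzero real
scalar on the normal line.
\end{enumerate}
By (b) and Remark~\ref{codim}, $M'$ is connected and dense in $M$.
\end{remark}

\section{The Examples and the Classification Theorem}\label{ex}
The construction of \cite[\S5]{D} has the following input, in which a prime on
$Q$ stands for $d/d\tau$:
\begin{enumerate}
\item[(i)] an interval $\I=[\tau_-,\tau_+]$, $\tau_-<\tau_+$, with interior
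$\I^\circ$ and midpoint $\tau_*$;
\item[(ii)] a constant $a>0$;
\item[(iii)] a compact Riemann surface $\sd$ with a K\"ahler metric $h$ and
its K\"ahler form $\omega^{(h)}$;
\item[(iv)] a smooth function $Q$ on $\I$, positive on $\I^\circ$, with
$Q(\tau_\pm)=0$ and $Q'(\tau_\pm)=\mp2a$;
\item[(v)] a smooth mapping $\gamma:\sd\to\RP^1\smallsetminus\I$, where
$\RP^1=\R\cup\{\infty\}$;
\item[(vi)] a complex line bundle $\cL$ over $\sd$ with a Hermitian metric
$(\,,)$;
\item[(vii)] a Hermitian connection in $\cL$ whose curvature form is
$\varOmega=-a(\tau_*-\gamma)^{-1}\omega^{(h)}$.
\end{enumerate}
To avoid treating the value $\infty$ separately, we set
\begin{equation}\label{kap}
\kappa=(\tau_*-\gamma)^{-1},\qquad f=1+\kappa\,(\tau-\tau_*).
\end{equation}
Thus $f=(\tau-\gamma)/(\tau_*-\gamma)$ where $\gamma\ne\infty$, and $f=1$
elsewhere. Choosing $\gamma$ as in (v) is the same as choosing a smooth
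function $\kappa:\sd\to\R$ such that $f>0$ on $\sd\times\I$.

Let $r$ be a positive solution of $dr/d\tau=ar/Q$ on $\I^\circ$. By (iv), the
function $2a/Q-(\tau-\tau_-)^{-1}-(\tau_+-\tau)^{-1}$ is smooth on $\I$, and so
\begin{equation}\label{rsq}
r^2=e^{\chi}\,\frac{\tau-\tau_-}{\tau_+-\tau}\qquad
\text{with $\chi$ smooth on $\I$.}
\end{equation}
Hence $r:\I^\circ\to(0,\infty)$ is a diffeomorphism. Identifying $r$ with the
norm function of $\cL$ makes $\tau$, $Q$ and $f$ functions on the complement
$\hat M'$ of the zero section. Declare the vertical and horizontal
distributions $\hat\cV,\hat\cH$ on $\hat M'$ to be orthogonal, and put
\begin{equation}\label{mod}
\hat g=(ar)^{-2}Q\;\mathrm{Re}\,(\,,)\ \text{ on }\hat\cV,\qquad
\hat g=fh\ \text{ on }\hat\cH.
\end{equation}
Let $\hat J$ be the complex structure of the fibres on $\hat\cV$, and the lift
of that of $\sd$ on $\hat\cH$. The solution $r$ is unique up to a constant
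factor, which changes the outcome only by a dilation of $\cL$.

The objects $\hat g,\hat J,\tau$ extend smoothly to the $\CP^1$ bundle
$\hat M$ obtained by adding a point at infinity to each fibre, and $\hat g$
remains positive definite. This is clear for $\hat\cV,\hat\cH$ and $\hat J$,
since $\hat M$ is associated with the unit circle bundle of $\cL$. Next, let
$z$ be a unitary fibre coordinate and $\zeta=1/z$. The vertical metric is
$a^{-2}r^{-2}Q\,|dz|^2=a^{-2}r^2Q\,|d\zeta|^2$. By \eqref{rsq} and (iv),
$\tau$ and $r^{-2}Q>0$ are smooth functions of $r^2=|z|^2\in[0,\infty)$, while
$\tau$ and $r^2Q>0$ are smooth functions of $r^{-2}=|\zeta|^2\in[0,\infty)$.
As $f>0$ on $\sd\times\I$, the claim follows.

\begin{theorem}[Derdzinski {\cite[Theorem 5.3]{D}}]\label{main}
Suppose that a nonconstant Killing potential $\tau$ on a compact K\"ahler
surface $(M,g)$ has a geodesic gradient and is not a special K\"ahler--Ricci
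potential. Then there are data {\rm(i)--(vii)}, with $\gamma$ nonconstant, and
a biholomorphic isometry $(\hat M,\hat g)\to(M,g)$ under which the two
functions $\tau$ correspond.
\end{theorem}

The proof occupies Sections~\ref{gf}--\ref{sp}. In them, $(M,g,\tau)$ is as in
Section~\ref{kp} and satisfies \eqref{geo}. We write
$\I=[\tau_-,\tau_+]=\tau(M)$ and, with $\tau_*$ the midpoint of $\I$,
\[
\sd^\pm=\tau^{-1}(\tau_\pm),\qquad P=\tau^{-1}(\tau_*).
\]

\section{The Gradient Flow}\label{gf}
\begin{lemma}\label{prod}
The level $P$ is a compact connected hypersurface, and
$(t,p)\mapsto\Phi_t(p)$ is a diffeomorphism $\R\times P\to M'$. Under it,
$\tau$ and $Q$ depend on $t$ alone, $t\mapsto\tau$ is a diffeomorphism
$\R\to\I^\circ$, and $dt=d\tau/Q$. The components of the critical set of
$\tau$ are $\sd^+$ and $\sd^-$.
\end{lemma}

\begin{proof}
By \eqref{geo}, the $1$-form $d\tau/Q$ on $M'$ is closed. Its value on $v$ is
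$1$, so that $\Phi_t$ preserves it, by Cartan's formula. Hence $\Phi_t$
permutes the \emph{leaves} of its kernel, which are the components of the
levels of $\tau$ in $M'$. Again by \eqref{geo}, $Q$ is a positive constant on
each leaf. A leaf is thus a closed subset of a compact level of $Q$ contained
in $M'$, and so it is compact.

For a leaf $N$, the mapping $\R\times N\to M'$ given by
$(t,p)\mapsto\Phi_t(p)$ is a local diffeomorphism, as $v$ is transverse to the
leaves. The images of these mappings are open, they cover $M'$, and any two
are equal or disjoint. Since $M'$ is connected, each mapping is surjective. As
$\Phi_t(N)$ is a leaf, the values of $\tau$ and $Q$ at $\Phi_t(p)$ depend only
on $t$, and $d\tau/dt=Q>0$. So the mapping is injective as well.

Now $\tau(M')$ is an open interval dense in $\I$, and hence equals $\I^\circ$.
For every compact $K\subset\I^\circ$, the set $M'\cap\tau^{-1}(K)$ is compact,
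being the product of a compact subset of $\R$ and $N$. By density of $M'$,
each point of $\tau^{-1}(\I^\circ)$ lies in the closure of such a set, and
therefore in $M'$. Thus $M'=\tau^{-1}(\I^\circ)$, and we may take $N=P$.

Finally, for $c\in\I^\circ$, the compact set $\{\tau\le c\}$ is connected,
being the closure of $\{\tau_-<\tau\le c\}\cong(-\infty,0]\times P$. The
intersection $\sd^-$ of these nested sets is therefore connected. The same
argument applies to $\sd^+$.
\end{proof}

From now on we also regard $Q$ as a function of $\tau\in\I$. It is smooth and
positive on $\I^\circ$, and vanishes at $\tau_\pm$.

\section{A Real-valued Invariant}\label{ri}
Call a function or covariant tensor field on $M'$ \emph{basic} if it is
preserved by both flows $\Phi_t,\Psi_s$ and vanishes whenever one of its
arguments lies in $\cV$. By Cartan's formula, a closed form annihilated by the
interior products $\iota_v$ and $\iota_u$ is basic. Consider the $1$-form
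\[
\theta=g(u,\,\cdot\,)/Q=-\,dt\circ J.
\]
Both flows preserve $dt$ and $J$, and hence also $\theta$ and
$\cH=\Ker dt\cap\Ker\theta$.

\begin{lemma}\label{metr}
There exist on $M'$ a basic function $\kappa$ and a basic Hermitian symmetric
$2$-tensor $h$, positive definite on $\cH$, such that
$f=1+\kappa\,(\tau-\tau_*)$ is positive and
\begin{equation}\label{nor}
g=Q\,(dt^2+\theta^2)+fh,\qquad d\theta=\kappa\,h(J\,\cdot\,,\cdot\,).
\end{equation}
Furthermore,
\begin{equation}\label{hes}
2S=Q'\ \text{ on }\cV,\qquad 2S=\kappa Q/f\ \text{ on }\cH,\qquad
\Delta\tau=Q'+\kappa Q/f.
\end{equation}
\end{lemma}

\begin{proof}
Since $\theta$ is invariant, while $\theta(v)=0$ and $\theta(u)=1$, Cartan's
formula gives $\iota_vd\theta=\iota_ud\theta=0$. So $d\theta$ is basic. The
closed form
\begin{equation}\label{bet}
\beta=\omega-d[(\tau-\tau_*)\theta]
=\omega-d\tau\wedge\theta-(\tau-\tau_*)\,d\theta
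\end{equation}
is basic too, because $\iota_v\omega=Q\theta=\iota_v(d\tau\wedge\theta)$ and
$\iota_u\omega=-d\tau=\iota_u(d\tau\wedge\theta)$.

The basic tensor $h=\beta(\,\cdot\,,J\,\cdot\,)$ agrees with $g$ on $\cH$ at
the points of $P$. By invariance and Lemma~\ref{prod}, it is symmetric,
Hermitian and positive definite on $\cH$ throughout $M'$. As $\cH$ has real
rank two, $d\theta=\kappa\beta$ for a basic function $\kappa$. Now \eqref{bet}
reads $\omega=d\tau\wedge\theta+f\beta$, which gives \eqref{nor} and $f>0$.
Finally, since $d\tau(v)=Q$, applying $\Lie_v$ to \eqref{nor} yields
\[
2g(S\,\cdot\,,\cdot\,)=\Lie_vg=QQ'(dt^2+\theta^2)+\kappa Q\,h,
\]
and \eqref{hes} follows.
\end{proof}

\section{Proof of Theorem~\ref{main}, first part}\label{fp}
Here we obtain the boundary conditions. A \emph{trajectory} will mean an
integral curve of $v$ in $M'$. Along a trajectory, $\kappa$ is constant and
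$\tau$ runs through all of $\I^\circ$. As $M$ is compact, the trajectory
approaches the set $\sd^\pm$ when $t\to\pm\infty$.

\begin{lemma}\label{point}
If $\sd^+$ or $\sd^-$ is a point, then $\kappa$ is constant. If $\kappa$ is
constant, then $\tau$ is a special K\"ahler--Ricci potential.
\end{lemma}

\begin{proof}
Let $\sd^\pm=\{y\}$ for one choice of the sign. Every trajectory tends to $y$
as $t\to\pm\infty$. Then $Q\to0$, while the eigenvalue $\kappa Q/f$ of $2S$
stays away from $0$, since $S_y$ is invertible. Hence $f\to0$, that is,
$\kappa=(\tau_*-\tau_\pm)^{-1}$ on every trajectory.

If $\kappa$ is constant, $\Delta\tau$ is a function of $\tau$ on $M'$, by
\eqref{hes}. So $v$ is an eigenvector of $\Ric$, by \eqref{ric}. Being
self-adjoint and complex-linear, $\Ric$ then preserves $\cV$ and $\cH$, and is
a real scalar on the complex line $\cH$. By \eqref{hes}, so is $S$.
\end{proof}

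\begin{lemma}\label{ends}
If both $\sd^\pm$ are curves, then, for some $a>0$,
\begin{enumerate}
\item[(a)] $e^{is}\mapsto\Psi_{s/a}$ is an action of $\mathrm{U}(1)$, free on
$M'$,
\item[(b)] $Q$ is smooth on $\I$, and $Q'(\tau_\pm)=\mp2a$,
\item[(c)] $1+\kappa\,(\tau_\pm-\tau_*)>0$ everywhere in $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a point $y$ of the extremal level $\sd^\pm$, the nonzero eigenvalue of $S$
is $\mp a(y)$, with $a(y)>0$. By Remark~\ref{crit}(a), $\Psi_s=\mathrm{Id}$ if
and only if $s\,a(y)\in2\pi\Z$. Thus $a=a(y)$ is the same for all
$y\in\sd^+\cup\sd^-$, and the action in (a) is well defined.

Suppose that $\Psi_s$ fixes a point of $M'$. It then fixes every point of the
trajectory through it. That trajectory accumulates at some $y\in\sd^-$, and so
contains a point $\exp_y\xi$ with $|\xi|$ less than the injectivity radius. By
\eqref{lin}, $e^{sJS_y}\xi=\xi$. The component of $\xi$ normal to $\sd^-$ is
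nonzero, as $\exp_y\xi\in M'$, and $e^{sJS_y}$ rotates it by the angle $sa$.
Hence $sa\in2\pi\Z$, which proves (a).

Let $x(\rho)=\exp_y\rho\,\xi$, where $\xi$ now is a unit normal vector at
$y\in\sd^\pm$. By \eqref{lin}, $\Psi_{\pi/a}$ sends $x(\rho)$ to $x(-\rho)$.
So $\tau$ and $Q$ are even along this geodesic, and Whitney's theorem provides
smooth functions $A,B$ with
\begin{align*}
A(\rho^2)&=\tau(x(\rho))=\tau_\pm\mp a\rho^2/2+O(\rho^3),\\
B(\rho^2)&=|v_{x(\rho)}|^2=a^2\rho^2+O(\rho^3).
\end{align*}
The expansions hold because $v_y=0$ and $S\xi=\mp a\xi$. As
$A'(0)=\mp a/2\ne0$ and $B'(0)=a^2$, we have $Q=B\circ A^{-1}$ near $\tau_\pm$
in $\I$, and (b) follows.

Finally, let $t\to\pm\infty$ along a trajectory. Then $\Delta\tau$ tends to its
value $\mp2a$ on $\sd^\pm$, and $Q'$ has the same limit. By \eqref{hes},
$\kappa Q/f\to0$. The limit $1+\kappa\,(\tau_\pm-\tau_*)$ of $f$ is
nonnegative. If it were zero, we would have $f=\kappa\,(\tau-\tau_\pm)$ on the
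trajectory, and so $\kappa Q/f=Q/(\tau-\tau_\pm)\to\mp2a\ne0$. This proves (c).
\end{proof}

\section{Proof of Theorem~\ref{main}, second part}\label{sp}
Assume that $\tau$ is not a special K\"ahler--Ricci potential. By
Remark~\ref{crit}(b) and Lemmas~\ref{prod} and~\ref{point}, both $\sd^\pm$ are
curves and $\kappa$ is nonconstant. Lemma~\ref{ends}(b) shows that $\I,a,Q$
satisfy (i), (ii) and (iv).

By Lemma~\ref{ends}(a), $P$ is a principal circle bundle over the closed
surface $\sd=P/\mathrm{U}(1)$. It is the unit circle bundle of the associated
Hermitian line bundle $\cL$, which gives (vi). The restriction of $a\theta$ to
$P$ is a connection form with kernel $\cH$. The invariant objects $h$,
$J|_{\cH}$ and $\kappa$ descend to $\sd$, and the first two give (iii). Define
$\gamma$ by \eqref{kap}. It is nonconstant, and satisfies (v), because $f>0$
on $\sd\times\I$ by Lemmas~\ref{metr} and~\ref{ends}(c). By \eqref{nor}, the
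curvature form is $-a\,d\theta=-a\kappa\,\omega^{(h)}$, as required in (vii).

Apply the construction of Section~\ref{ex} to these data. Since $dt=d\tau/Q$,
we may take $r=e^{at}$. By Lemma~\ref{prod}, the formula
\[
F(e^{at}p)=\Phi_t(p),\qquad t\in\R,\quad p\in P\subset\cL,
\]
defines a diffeomorphism $F:\hat M'\to M'$ preserving $\tau$. It sends the
vertical fields $\hat v:z\mapsto az$ and $\hat u=\hat J\hat v$ to $v$ and
$u=Jv$, as the flows $\Phi_t$ and $\Psi_s$ commute. By \eqref{mod}, $\hat v$
and $\hat u$ are orthogonal and have squared length $Q$, just like $v$ and $u$.

Along $P$, the definition of our data shows that $F$ sends $\hat\cH$ to $\cH$,
matches their complex structures, and preserves $h$ and $\kappa$. The same
then holds everywhere, since these objects are invariant under the dilations
of $\cL$ and under $\Phi_t$, respectively. Comparing \eqref{mod} with
\eqref{nor}, we conclude that $F$ carries $\hat g$ to $g$ and $\hat J$ to $J$.

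By Remark~\ref{codim}, the compact manifolds $\hat M$ and $M$ are the metric
completions of $\hat M'$ and $M'$. So $F$ extends to a distance-preserving
bijection $\hat M\to M$, which is a smooth isometry by the Myers--Steenrod
theorem. By continuity, the extension carries $\hat J$ to $J$ and $\tau$ to
$\tau$. This proves Theorem~\ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{ACG} V. Apostolov, D. M. J. Calderbank and P. Gauduchon,
\emph{Hamiltonian 2-forms in K\"ahler geometry, I: General theory},
J. Differential Geom. \textbf{73} (2006), 359--412.

\bibitem{ACGT} V. Apostolov, D. M. J. Calderbank, P. Gauduchon and
C. W. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry,
II: Global classification}, J. Differential Geom. \textbf{68} (2004), 277--345.

\bibitem{D} A. Derdzinski, \emph{Killing potentials with geodesic gradients on
K\"ahler surfaces}, arXiv:1104.4132. Numbering refers to the version of April
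2011.

\bibitem{DM} A. Derdzinski and G. Maschler, \emph{Special K\"ahler-Ricci
potentials on compact K\"ahler manifolds}, J. reine angew. Math. \textbf{593}
(2006), 73--116.

\bibitem{DP} A. Derdzinski and P. Piccione, \emph{K\"ahler manifolds with
geodesic holomorphic gradients}, Rev. Mat. Iberoam. \textbf{36} (2020),
1489--1526.

\bibitem{DH} J. J. Duistermaat and G. J. Heckman, \emph{On the variation in
the cohomology of the symplectic form of the reduced phase space}, Invent.
Math. \textbf{69} (1982), 259--268.

\bibitem{GHPS} N. Ginoux, G. Habib, M. Pilca and U. Semmelmann, \emph{An
Obata-type characterization of Calabi metrics on line bundles},
arXiv:2002.08810.

\bibitem{HS} A. D. Hwang and M. A. Singer, \emph{A momentum construction for
circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. \textbf{354}
(2002), 2285--2325.

\bibitem{K} S. Kobayashi, \emph{Fixed points of isometries}, Nagoya Math. J.
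\textbf{13} (1958), 63--68.

\bibitem{MS} S. B. Myers and N. E. Steenrod, \emph{The group of isometries of
a Riemannian manifold}, Ann. of Math. (2) \textbf{40} (1939), 400--416.

\bibitem{Wa} Q.-M. Wang, \emph{Isoparametric functions on Riemannian
manifolds, I}, Math. Ann. \textbf{277} (1987), 639--646.

\bibitem{Wh} H. Whitney, \emph{Differentiable even functions}, Duke Math. J.
\textbf{10} (1943), 159--160.

\end{thebibliography}

\end{document}
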